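\documentclass[11pt]{scrartcl}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Truthful Cake Cutting Without Free\\ Disposal for Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A cake can be divided truthfully and without envy among agents with piecewise uniform valuations, provided that the parts nobody wants may be discarded. Bei, Huzhang, and Suksompong removed this \emph{free disposal} assumption for two agents and asked whether the same can be done for more. We give a deterministic, truthful, envy-free, and Pareto optimal mechanism that allocates the entire cake among any number of agents. If the reported breakpoints are rational, or belong to any other countable set fixed in advance, every agent receives finitely many intervals. For arbitrary real breakpoints she receives countably many, up to a null set. The mechanism is first built on a higher-dimensional cake and then carried over to the interval. For three agents we also give a direct mechanism that uses finitely many intervals for all real breakpoints.
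\end{abstract}

\section{Introduction}

In \emph{cake cutting}, a divisible resource must be shared among agents who value its parts differently \cite{Steinhaus48}. Two things are commonly asked of a procedure for this task. It should be \emph{envy-free}, so that no agent would rather have the piece of another, and it should be \emph{truthful}, so that no agent profits from misreporting her valuation. For deterministic mechanisms the two goals already conflict when there are two agents with piecewise constant valuations \cite{BST23}. They can be reconciled when valuations are \emph{piecewise uniform}, that is, when each agent names the intervals that she wants and cares only about how much of them she gets. For such valuations, Chen et al.~\cite{CLPP13} found a truthful, envy-free, and Pareto optimal mechanism for any number of agents.

Their mechanism discards the cake that nobody wants, and this is essential to its incentives. Suppose that agent~1 wants $[0,2/5]$ and agent~2 wants $[0,1/5]$. The mechanism gives each of them value $1/5$. If unwanted cake were handed to agent~1 rather than discarded, she would do better to report $[0,1/5]$: she would get half of that interval and then collect $[1/5,2/5]$ as a leftover. Yet a resource such as land cannot be made to disappear, and somebody has to receive the leftovers.

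Bei, Huzhang, and Suksompong~\cite{BHS20} showed that two agents can do without free disposal. In their mechanism, the agents eat their wanted intervals from opposite ends of the cake, and whatever one of them skips goes to the other. For more agents they treated valuations of the form $[0,x_i]$ and left the general case open. They noted that the truthful mechanisms they knew for several agents with general piecewise uniform valuations do not even guarantee every agent a positive value, and that an impossibility might set in beyond two agents. Is two a real barrier?

\subsection{Our Results}

We show that it is not. All of our mechanisms are deterministic, envy-free, and Pareto optimal, and they allocate the entire cake. Table~\ref{table:results} gives an overview.

In Section~\ref{sec:cube}, we present a truthful mechanism for $n$ agents on the cube of dimension $n-1$ (Theorem~\ref{thm:cube}). One agent sweeps through the cube and eats what she wants. Each of the others leaves the process at the last moment at which she can still be given as much as the sweeper has eaten. What the sweeper skips is shared by the agents who are still present, recursively and \emph{separately in each slice}. This is the purpose of the extra dimensions: an agent may be able to change the moment at which she leaves, but doing so has no effect on the slices that came before.

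In Section~\ref{sec:interval}, we return to the usual cake $[0,1]$ and prove our main result (Theorem~\ref{thm:main}): \emph{a truthful, envy-free, and Pareto optimal mechanism without free disposal exists for every number of agents with piecewise uniform valuations.} When the reported breakpoints are rational, an algorithm computes the allocation, and each piece consists of finitely many intervals with rational endpoints. Finiteness can be arranged in the same way for any countable set of breakpoints. The mechanism accepts all real breakpoints and keeps its three properties on them, but a piece may then consist of countably many intervals. These can be reduced to finitely many if we tolerate an arbitrarily small gain from lying (Corollary~\ref{cor:eps}).

In Section~\ref{sec:three}, we give a separate mechanism for three agents that is exactly truthful and uses finitely many intervals for all real breakpoints (Theorem~\ref{thm:three}). For four or more agents, we have not been able to obtain exact truthfulness, finitely many intervals, and unrestricted real breakpoints at the same time. Our results concern cake only, whereas the two-agent result of \cite{BHS20} also covers chores.

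\begin{table}
\centering
\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
\textbf{Agents} & \textbf{Cake} & \textbf{Breakpoints} & \textbf{Pieces} & \textbf{Truthful} & \textbf{Reference} \\ \hline
$2$ & interval & real & finite & exactly & \cite{BHS20} \\ \hline
any $n$ & interval & rational & finite & exactly & Theorem~\ref{thm:main} \\ \hline
any $n$ & interval & real & countable & exactly & Theorem~\ref{thm:main} \\ \hline
any $n$ & interval & real & finite & up to $\epsilon$ & Corollary~\ref{cor:eps} \\ \hline
$3$ & interval & real & finite & exactly & Theorem~\ref{thm:three} \\ \hline
any $n$ & $(n-1)$-cube & real & finite & exactly & Theorem~\ref{thm:cube} \\ \hline
\end{tabular}
\caption{Envy-free and Pareto optimal mechanisms without free disposal. The column ``Pieces'' refers to the number of intervals or boxes that an agent receives. The rationals may be replaced by any countable set.}
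\label{table:results}
\end{table}

\subsection{Related Work}

The closest work is that of Bei et al.~\cite{BHS20}. Our mechanism on the cube reduces to theirs when there are two agents, and our three-agent mechanism starts from their cut point. They also proved that, for two agents, truthfulness without free disposal rules out anonymity, and that together with envy-freeness it rules out connected pieces and position obliviousness. We aim for none of these properties. Francis~\cite{Francis22} applied their cut recursively to obtain a truthful and proportional, though not envy-free, \emph{chore} division mechanism for any number of agents. To our knowledge, no truthful and envy-free cake cutting mechanism without free disposal was previously known for three or more agents with general piecewise uniform valuations; see \cite[Section~1.3]{MTW26} for a recent summary.

With free disposal, the mechanism of Chen et al.~\cite{CLPP13} has been studied further by Maya and Nisan~\cite{MN12} and by Aziz and Ye~\cite{AY14}. It repeatedly finds a bottleneck set of agents and serves them by a flow computation. We borrow this device, which also appears in random assignment with indifferences \cite{BM04,KS06}. For indivisible goods with binary values, truthful and fair mechanisms are known when unwanted goods may be left out \cite{BEF21,HPPS20}, and Babaioff et al.~\cite{BEF21} proved that their guarantees cannot all be kept if every good must be allocated. Beyond piecewise uniform valuations, Bu et al.~\cite{BST23} ruled out truthful and proportional mechanisms for piecewise constant valuations, even with free disposal, while randomization makes truthfulness in expectation possible \cite{CLPP13,MT10}.

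Cakes of higher dimension have been studied for the sake of geometric constraints on the pieces \cite{SNHA17}; here they serve to control incentives. Our passage from the cube to the interval is a back-and-forth version of the classical isomorphism theorem for measure algebras \cite[\S 41]{Halmos50}, arranged so that finite unions of boxes correspond to finite unions of intervals.

\section{Preliminaries}
\label{sec:prelim}

There is a set $N=\{1,\dots,n\}$ of agents and a cake, which is an interval or a cube. We write $|X|$ for the Lebesgue measure of a set $X$ and $\#S$ for the number of agents in a set $S$. Agent $i$ \emph{wants} a subset $W_i$ of the cake, and her value for a piece $X$ is $v_i(X)=|X\cap W_i|$. For $S\subseteq N$ we put $W_S=\bigcup_{i\in S}W_i$. On the interval, the valuation is \emph{piecewise uniform} if $W_i$ is a finite union of intervals, whose endpoints we call \emph{breakpoints}. Rescaling an agent's valuation has no effect on the properties below.

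An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of the \emph{entire} cake into measurable pieces. A \emph{mechanism} is a function that assigns an allocation to each profile of reported sets.

\begin{definition}
A mechanism is
\begin{itemize}
\item \emph{truthful} if $v_i(A_i)\geq v_i(A_i')$ whenever $A_i$ is the piece of agent $i$ when she reports $W_i$, and $A_i'$ is her piece when she makes another report and the other reports are unchanged;
\item \emph{envy-free} if its allocation always satisfies $v_i(A_i)\geq v_i(A_j)$ for all $i,j\in N$;
\item \emph{Pareto optimal} if its allocation can never be improved for one agent without hurting another.
\end{itemize}
\end{definition}

As usual, the last two properties refer to the reported sets. We will obtain Pareto optimality by giving every point of $W_N$ to an agent who wants it. The values then add up to $|W_N|$, which is the largest possible sum.

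Let $C^d=[0,1)^d$, where $C^0$ is a single point of measure~$1$. A \emph{box} is a product of half-open intervals $[a,b)$, and a set is \emph{simple} if it is a finite union of boxes. For a subfield $F$ of $\mathbb{R}$, a set is \emph{$F$-simple} if these boxes can be chosen with all coordinates in $F$. We identify the interval with $C^1$, so that piecewise uniform valuations correspond to simple sets.

For $d\geq 1$ and $X\subseteq C^d$, the \emph{slice} of $X$ at $y\in[0,1)$ is
\[X^y=\{z\in C^{d-1}\mid (y,z)\in X\}.\]
We denote by $X_{<x}$ and $X_{\geq x}$ the parts of $X$ whose first coordinate is less than $x$ and at least $x$, respectively. We call $X$ \emph{layered} if $[0,1)$ can be partitioned into countably many intervals, possibly single points, on each of which $X^y$ is a fixed simple set. Simple sets are layered, and layered sets are closed under finite unions, finite intersections, and complements. Both subsets of $C^0$ count as simple and layered. Layered sets that are not simple are needed only for handling arbitrary real breakpoints in Section~\ref{sec:interval}.

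\section{A Truthful Mechanism for the Cube}
\label{sec:cube}

In this section the cake is $C^d$ with $d\geq n-1$, and the reports are layered sets. The mechanism is defined by recursion on $n$. A single agent receives the whole cake. For $n\geq 2$, agent~1 is the \emph{sweeper}, and we write $G=N\setminus\{1\}$ for the other agents.

Informally, the sweeper moves along the first axis and eats what she wants. The members of $G$ have a claim to as much as she has eaten, to be met from the cake that she has not yet reached. When that cake is only just enough for some set of agents, they take all of it that they want and leave.

\begin{framed}
\noindent
\textbf{Mechanism~1} (for $n\geq2$ agents on $C^d$, where $d\geq n-1$) \\

\noindent
\emph{Step~1:} Set $x_0=t_0=0$ and $T_0=\emptyset$. For $r=1,2,\dots$, as long as $T_{r-1}\neq G$, perform the following round. For $x\in[x_{r-1},1]$ and $S\subseteq G\setminus T_{r-1}$, put
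\begin{align*}
\tau_r(x)&=t_{r-1}+\int_{x_{r-1}}^{x}\big|(W_1\setminus W_{T_{r-1}})^y\big|\,dy,\\
\sigma_r(S,x)&=\big|(W_S\setminus W_{T_{r-1}})_{\geq x}\big|-\#S\cdot\tau_r(x).
\end{align*}
Let $x_r$ be the smallest $x$ such that $\sigma_r(S,x)\leq 0$ for some nonempty $S$, and let $S_r$ be the union of all sets $S$ with $\sigma_r(S,x_r)\leq 0$. The agents in $S_r$ \emph{leave} at $x_r$. Set $t_r=\tau_r(x_r)$ and $T_r=T_{r-1}\cup S_r$. \\

\noindent
\emph{Step~2:} For each round $r$, partition $R_r=(W_{S_r}\setminus W_{T_{r-1}})_{\geq x_r}$ into sets $B_j\subseteq W_j$, one for each $j\in S_r$, with $|B_j|=t_r$. Give $B_j$ to agent $j$. \\

\noindent
\emph{Step~3:} Let $T(y)$ be the set of agents who leave at or before $y$. In the slice at $y$, Step~2 has allocated exactly $W_{T(y)}^y$. Give $W_1^y\setminus W_{T(y)}^y$ to agent~1, and let $L^y$ be what remains of the slice.

If $T(y)=G$, give $L^y$ to agent~1 as well. Otherwise, run the mechanism on $C^{d-1}$ for the agents $j\in G\setminus T(y)$, in their original order and with reports $W_j^y\cap L^y$. Give each of them the part of her resulting piece that lies in $L^y$.
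\end{framed}

For $n=2$ and $d=1$, agent~2 leaves at the first point $x$ with $|W_1\cap[0,x]|=|W_2\cap[x,1]|$, and we recover the mechanism of Bei et al.~\cite{BHS20}.

For an example with three agents, let agent~1 want the lower half of the square, agent~2 the left half, and agent~3 everything. Agent~2 leaves at $x_1=1/3$ with the vertical strip over $[1/3,1/2)$, whose area is $1/6$. Agent~3 leaves at $x_2=13/18$ with the strip over $[13/18,1)$. The sweeper eats the lower half of all other slices. The upper halves are split equally by agents 2 and~3 over $[0,1/3)$, and go to agent~3 over $[1/2,13/18)$. The three agents obtain values $5/18$, $1/4$, and $17/36$.

Before analyzing the mechanism, we check that it can be carried out and specify the partition in Step~2.

\begin{lemma}
\label{lem:defined}
Mechanism~1 is well defined, $x_1<x_2<\cdots$, and the pieces are layered. If the reports are $F$-simple for a subfield $F$ of $\mathbb{R}$, then so are the pieces.
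\end{lemma}

\begin{proof}
Suppose that $\sigma_r(S,x_{r-1})\geq 0$ for all $S$; this is true for $r=1$ because $t_0=0$. Each $\sigma_r(S,\cdot)$ is continuous and is at most $0$ at $x=1$. Hence $x_r$ exists, and $\sigma_r(S,x_r)\geq0$ for all $S$. The function $\sigma_r(\cdot,x_r)$ is submodular, being the measure of a union minus an additive function. As it is also nonnegative, the sets on which it vanishes are closed under union, so $\sigma_r(S_r,x_r)=0$. For nonempty $S\subseteq G\setminus T_r$, the maximality of $S_r$ gives
\[\sigma_{r+1}(S,x_r)=\sigma_r(S\cup S_r,x_r)-\sigma_r(S_r,x_r)>0.\]
The argument therefore applies to the next round, and $x_{r+1}>x_r$. There are at most $n-1$ rounds.

For Step~2, let $R_{r,U}$ be the set of points of $R_r$ that are wanted by precisely the members $U$ of $S_r$. We have shown that every $S\subseteq S_r$ wants a part of $R_r$ of measure at least $\#S\cdot t_r$, and that $|R_r|=\#S_r\cdot t_r$. By the max-flow min-cut theorem, there are numbers $m_{jU}\geq0$, for $j\in U\subseteq S_r$, such that
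\[\sum_{j\in U}m_{jU}=|R_{r,U}|\quad\text{for all }U,\qquad \sum_{U\ni j}m_{jU}=t_r\quad\text{for all }j.\]
Take the lexicographically smallest solution. Cut each $R_{r,U}$ perpendicularly to the first axis into consecutive parts of measures $m_{jU}$, in increasing order of $j\in U$ and with each cut as far left as possible. The parts of agent $j$ form $B_j$, which is a layered set.

The remaining claims follow by induction on $n$. The axis splits into countably many intervals on which $T(y)$ and all $W_i^y$ are constant. On each of them, Step~3 makes a single recursive call, with simple reports and at most $d$ agents, and this call returns simple pieces. So the final pieces are layered. If the reports are $F$-simple, there are only finitely many such intervals. The functions of $x$ above are then piecewise linear with breakpoints and coefficients in $F$, and the chosen $(m_{jU})$ is a vertex of a polytope defined over $F$. Thus all cuts have coordinates in $F$.
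\end{proof}

Let $e_j$ be the point at which agent $j\in G$ leaves, and let $\tau(x)=|(A_1\cap W_1)_{<x}|$. The function $\tau$ is continuous and nondecreasing, and it agrees with $\tau_r$ on $[x_{r-1},x_r]$. The following facts are immediate from the description of the mechanism; the last one holds because $x_r$ is chosen as small as possible.
\begin{enumerate}
\item[(P1)] If $x\leq e_j$ for some $j\in G$, then $|(A_1)_{<x}|=\tau(x)$.
\item[(P2)] For $j\in G$, we have $(A_j)_{\geq e_j}=B_j\subseteq W_j$ and $|B_j|=\tau(e_j)$.
\item[(P3)] For every $x$, the set $(W_{T(x)})_{\geq x}$ is covered by the sets $B_k$ with $k\in T(x)$.
\item[(P4)] For every $x$ and nonempty $S\subseteq G\setminus T(x)$, we have $|(W_S\setminus W_{T(x)})_{\geq x}|>\#S\cdot\tau(x)$.
\end{enumerate}

\begin{theorem}
\label{thm:cube}
For every $n\geq1$ and $d\geq n-1$, Mechanism~1 is a truthful, envy-free, and Pareto optimal mechanism for $n$ agents who want layered subsets of $C^d$. If the reports are finite unions of boxes, then so are the pieces.
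\end{theorem}

\begin{proof}
The last sentence is Lemma~\ref{lem:defined} with $F=\mathbb{R}$. We prove the rest by induction on $n$, where the case $n=1$ is trivial. Primes refer to the run in which one agent misreports.

\medskip
\emph{Truthfulness for the sweeper.} Let $g(x)=|(A_1'\cap W_1)_{<x}|$ be the true value that agent~1 collects before $x$ when she lies. We need to show that $g(1)\leq\tau(1)$. The key claim is that she cannot get ahead without making the others leave at least as early:
\begin{equation}
\label{eq:ahead}
g(x)\geq\tau(x)\quad\Longrightarrow\quad T(x)\subseteq T'(x).
\end{equation}
Suppose that $g(x)\geq\tau(x)$ and that $D=T(x)\setminus T'(x)$ is nonempty. Put $X=(W_D\setminus W_{T'(x)})_{\geq x}$. In the untruthful run, the agents in $D$ have not left at $x$. So (P1) gives $\tau'(x)\geq g(x)\geq\tau(x)$, and (P4) gives $|X|>\#D\cdot\tau(x)$. In the truthful run, (P3) shows that each point of $X$ lies in $B_k$ for some $k\in T(x)$. This $k$ wants the point, so $k\notin T'(x)$ and hence $k\in D$. By (P2), we get $|X|\leq\sum_{k\in D}\tau(e_k)\leq\#D\cdot\tau(x)$. This contradiction proves~\eqref{eq:ahead}.

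Let $x^*$ be the largest point of $[0,1]$ with $g(x^*)\leq\tau(x^*)$; it exists because both functions are continuous and vanish at $0$. For every $y\in(x^*,1)$, \eqref{eq:ahead} yields
\[(A_1'\cap W_1)^y\subseteq W_1^y\setminus W^y_{T'(y)}\subseteq W_1^y\setminus W^y_{T(y)}=(A_1\cap W_1)^y.\]
Integrating gives $g(1)-g(x^*)\leq\tau(1)-\tau(x^*)$, and so $g(1)\leq\tau(1)$.

\medskip
\emph{Truthfulness for the other agents.} Let $j\in G$ misreport, and put $m=\min(e_j,e_j')$. We first show that the two sweeps agree before $m$. Suppose that the first $r-1$ rounds are the same in both runs and that $j$ has not left in them. Then $\tau_r=\tau_r'$, and $\sigma_r(S,\cdot)=\sigma_r'(S,\cdot)$ for every $S$ not containing $j$. Consequently,
\begin{equation}
\label{eq:compare}
j\notin S_r'\ \Longrightarrow\ x_r\leq x_r',\qquad\qquad j\notin S_r\ \Longrightarrow\ x_r'\leq x_r.
\end{equation}
If $j$ is in neither set, then $x_r=x_r'$, each of $S_r$ and $S_r'$ contains the other by maximality, and round $r$ is also the same in both runs. From now on, let $r$ be the first round in which $j\in S_r\cup S_r'$. By~\eqref{eq:compare}, $m=\min(x_r,x_r')$. Hence $\tau=\tau'$ on $[0,m]$ and $T(y)=T'(y)$ for $y<m$.

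In a slice $y<m$, both runs therefore have the same remainder $L^y$ and make a recursive call with the same agents. The two calls differ only in the report of $j$, which in the truthful run is $W_j^y\cap L^y$. By induction, lying does not increase her value in this slice. From $m$ onward, the truthful run gives her value at least $|B_j|=\tau(e_j)$. It remains to prove that
\begin{equation}
\label{eq:tail}
\big|(A_j'\cap W_j)_{\geq m}\big|\leq\tau(e_j).
\end{equation}
\begin{itemize}
\item \emph{Case 1}: $e_j'\leq e_j$. Then $(A_j')_{\geq m}=B_j'$, whose measure is $\tau'(m)=\tau(m)\leq\tau(e_j)$.
\item \emph{Case 2}: $e_j'>e_j$. Then $j\in S_r$ and $m=e_j=x_r\leq x_r'$. In both runs, the set $(W_{T_{r-1}})_{\geq m}$ goes to the agents in $T_{r-1}$. Thus $(A_j'\cap W_j)_{\geq m}\subseteq R_r$, where $R_r$ is the set from the truthful run. In the untruthful run, each $k\in S_r\setminus\{j\}$ leaves in round $r$ or later. She receives a set $B_k'\subseteq(W_k\setminus W_{T_{r-1}})_{\geq m}\subseteq R_r$ of measure $\tau'(e_k')\geq\tau'(m)=t_r$. Since $|R_r|=\#S_r\cdot t_r$, the part of $R_r$ that is left for $j$ has measure at most $t_r=\tau(e_j)$.
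\end{itemize}
This proves~\eqref{eq:tail}.

\medskip
\emph{Envy-freeness.} For $j\in G$, write $A_j=B_j\cup D_j$, where $D_j$ is what she receives in Step~3. The set $D_j$ is disjoint from $W_1$, so
\[v_1(A_j)\leq|B_j|=\tau(e_j)\leq\tau(1)=v_1(A_1).\]
By (P3), the sweeper gets no point of $W_j$ from $e_j$ onward. Together with (P1) and (P2), this gives
\[v_j(A_1)\leq|(A_1)_{<e_j}|=\tau(e_j)=v_j(B_j)\leq v_j(A_j).\]
Now let $j,k\in G$. If $e_k\leq e_j$, then $|B_k|\leq|B_j|$, and if $e_k>e_j$, then $B_k$ is disjoint from $W_j$. In both cases $v_j(B_k)\leq v_j(B_j)$. We compare $D_j$ and $D_k$ slice by slice. If $k$ has left, then $D_k^y$ is empty. If $j$ has left, she wants nothing in $L^y$. If neither has left, then $j$ values $D_j^y$ at least as much as $D_k^y$ by induction. Hence $v_j(D_k)\leq v_j(D_j)$, and $j$ does not envy $k$.

\medskip
\emph{Pareto optimality.} We show that every wanted point goes to an agent who wants it. This is clear for the points of $W_{T(y)}^y\cup W_1^y$ in the slice at $y$. A wanted point of $L^y$ is wanted by an agent of $G\setminus T(y)$, and the claim holds for it by induction.
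\end{proof}

\section{From the Cube to the Interval}
\label{sec:interval}

The three properties in Theorem~\ref{thm:cube} depend only on measures of intersections. They are therefore preserved by any measure-preserving identification of the cube with the interval that is fixed before the agents report. Our task is to choose one under which the pieces are unions of intervals.

Let $\mathcal{B}_d$ be the \emph{measure algebra} of $C^d$, that is, the family of its measurable subsets, with two sets identified when they differ by a null set. We use the standard facts that $\mathcal{B}_d$ is a complete metric space under the distance $|X\triangle Y|$, that the Boolean operations and the measure are continuous on it, and that the $\mathbb{Q}$-simple sets are dense in it (see \cite[\S 40]{Halmos50}).

\begin{lemma}
\label{lem:transfer}
Let $F$ be a countable subfield of $\mathbb{R}$, and let $d\geq1$. There is a measure-preserving Boolean isomorphism $\Phi:\mathcal{B}_1\rightarrow\mathcal{B}_d$ such that, up to null sets,
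\begin{enumerate}
\item[(a)] $X$ is $F$-simple if and only if $\Phi(X)$ is $F$-simple;
\item[(b)] if $X$ is simple, then $\Phi(X)$ is layered;
\item[(c)] if $Y$ is layered, then $\Phi^{-1}(Y)$ is a countable union of intervals.
\end{enumerate}
For $F=\mathbb{Q}$, both $\Phi$ and $\Phi^{-1}$ can be computed on $\mathbb{Q}$-simple sets.
\end{lemma}

\begin{proof}
We maintain a finite partition of $[0,1)$ into intervals, a finite partition of $C^d$ into boxes, and a matching that pairs each interval with a box of the same measure. At stage~$0$, the whole interval is paired with the whole cube. List in a single sequence all points $q\in F\cap(0,1)$ and all hyperplanes $\{z\mid z_i=q\}$ with $1\leq i\leq d$ and $q\in F\cap(0,1)$. At stage $k$, we process the $k$th item.
\begin{itemize}
\item If it is a point in the interior of a current interval, split that interval at the point. Split its partner in the same ratio, perpendicularly to the first axis.
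\item If it is a hyperplane, split every current box whose interior it meets. Split the partner of each such box in the same ratio.
\end{itemize}
After a split, pair the two lower parts with each other, and likewise the two upper parts. Since $F$ is a field, all coordinates stay in $F$.

Every $F$-simple subset of the interval or of the cube is a union of cells from some stage onward. Replacing cells by their partners thus defines a measure-preserving Boolean isomorphism $\Phi$ between the two algebras of $F$-simple sets. For $F=\mathbb{Q}$, we can evaluate it in either direction by running the construction until the given set is a union of cells. The map $\Phi$ is an isometry between dense subsets of $\mathcal{B}_1$ and $\mathcal{B}_d$. It extends to a bijective isometry of these complete spaces, and by continuity the extension preserves the measure, the Boolean operations, and countable unions. This proves (a).

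For (b), it is enough to treat $X=[0,s)$ with $s<1$. Let $I_k$ be the interval containing $s$ at stage $k$, let $Q_k$ be its partner, and let $Y_k$ be the $F$-simple set $\Phi([0,\inf I_k))$. Then $Y_k\subseteq Y_\ell\subseteq Y_k\cup Q_k$ for all $\ell\geq k$. Since $|I_k|\rightarrow0$, the set $Y=\bigcup_k Y_k$ represents $\Phi(X)$. The projections $J_k$ of the boxes $Q_k$ onto the first axis are nested intervals, and their lengths tend to $0$ because every listed hyperplane is eventually processed. For $y\notin J_k$ we have $Y^y=Y_k^y$. Hence each set $J_{k-1}\setminus J_k$ splits into finitely many intervals on which $Y^y$ is a fixed simple set. The intersection of all $J_k$ contains at most one point. Deleting the slice at that point, if there is one, makes $Y$ layered.

For (c), a layered set is a countable union of boxes up to a null set. As $F\supseteq\mathbb{Q}$, each box is in turn a countable union of $F$-simple sets up to a null set. Now apply (a).
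\end{proof}

\begin{framed}
\noindent
\textbf{Mechanism~2} (for $n$ agents on the interval) \\

\noindent
Fix $\Phi$ as in Lemma~\ref{lem:transfer}, with $d=\max(1,n-1)$. For every simple set $W\subseteq[0,1)$, fix a layered set $\widehat{W}$ representing $\Phi(W)$, and take it to be $F$-simple whenever $W$ is. \\

\noindent
\emph{Step~1:} Run Mechanism~1 on $\widehat{W}_1,\dots,\widehat{W}_n$ to obtain pieces $\widehat{A}_1,\dots,\widehat{A}_n$. \\

\noindent
\emph{Step~2:} Give agent $i$ the piece $A_i=\Phi^{-1}(\widehat{A}_i)$, represented as a union of intervals by Lemma~\ref{lem:transfer}(a) or~(c). Assign to agent~1 the null set of points that are covered more than once or not at all.
\end{framed}

\begin{theorem}
\label{thm:main}
Let $n$ be any positive integer and $F$ any countable subfield of $\mathbb{R}$. Mechanism~2 is a truthful, envy-free, and Pareto optimal cake cutting mechanism without free disposal for $n$ agents with arbitrary piecewise uniform valuations. Every piece is a countable union of intervals up to a null set. If all reported breakpoints lie in $F$, then every piece is a finite union of intervals with endpoints in $F$, and for $F=\mathbb{Q}$ the allocation is computed by a terminating algorithm.
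\end{theorem}

\begin{proof}
For every simple set $W$ and every piece $A_j$ produced on any profile, we have
\[|A_j\cap W|=|\widehat{A}_j\cap\widehat{W}|.\]
A misreport $W_i'$ in Mechanism~2 amounts to the misreport $\widehat{W_i'}$ in Mechanism~1. Truthfulness and envy-freeness therefore follow from Theorem~\ref{thm:cube}. The values add up to $|\bigcup_i\widehat{W}_i|=|W_N|$, which gives Pareto optimality.

By Lemma~\ref{lem:defined}, the sets $\widehat{A}_i$ are layered, and they are $F$-simple if the reports are. The form of the pieces then follows from parts (c) and (a) of Lemma~\ref{lem:transfer}. For $\mathbb{Q}$-simple reports, Mechanism~1 makes finitely many recursive calls and solves finitely many linear equations and linear programs with rational data, so the whole procedure is effective.
\end{proof}

Every countable set of real numbers lies in a countable field, so Theorem~\ref{thm:main} yields finitely many intervals for any countable set of admissible breakpoints. In particular, on rational inputs we have a mechanism in the usual model, with finitely many cuts and exact guarantees. For unrestricted real breakpoints, we can insist on finitely many cuts at an arbitrarily small cost in incentives.

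\begin{corollary}
\label{cor:eps}
For every $n$ and every $\epsilon>0$, there is an envy-free and Pareto optimal mechanism without free disposal for $n$ agents with arbitrary piecewise uniform valuations in which every piece is a finite union of intervals and no agent can gain more than $\epsilon$ by misreporting.
\end{corollary}

\begin{proof}
Let $(A_1,\dots,A_n)$ be the output of Mechanism~2, and cut the cake at all reported breakpoints. In each resulting interval $I$, let each agent $i$ keep finitely many intervals that are contained in $A_i\cap I$ up to a null set and cover all but at most $\epsilon|I|$ of it. The rest of $I$ is a finite union of intervals. Cut it into $n$ consecutive parts so that each agent $i$ again holds length exactly $|A_i\cap I|$ in $I$. Call the new pieces $A_i^*$.

Every reported density is constant on each $I$, so all reported values of all pieces are unchanged. This preserves envy-freeness and Pareto optimality. Moreover, $|A_i^*\setminus A_i|\leq\epsilon$ on every profile. If $A_i'$ is the piece of agent $i$ in Mechanism~2 after a misreport, her value in the new mechanism is thus at most $v_i(A_i')+\epsilon\leq v_i(A_i)+\epsilon=v_i(A_i^*)+\epsilon$.
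\end{proof}

\section{Finitely Many Cuts for Three Agents}
\label{sec:three}

For three agents we can work directly on $[0,1]$ and need no concession at all. Agents 1 and~2 eat from the two ends. If agent~3 is about to be left with less than each of them has eaten, she takes everything that she still wants. Otherwise she waits until they meet and then competes with each of them separately. Throughout this section we ignore null sets.

We describe the outcome by giving each point a priority order on the agents. For instance, $132$ means that agent~1 comes first and agent~2 last. Ties in the choice of a point are broken by any fixed rule.

\begin{framed}
\noindent
\textbf{Mechanism~3} (for three agents on the interval) \\

\noindent
\emph{Step~1:} Using only $W_1$ and $W_2$, choose $c$ with $|W_1\cap[0,c]|=|W_2\cap[c,1]|$, and call this length $p$. For $t\leq p$, let $E_1(t)$ be the leftmost part of $W_1$ of length $t$, and $E_2(t)$ the rightmost part of $W_2$ of length $t$. Put $h(t)=|W_3\setminus(E_1(t)\cup E_2(t))|$. \\

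\noindent
\emph{Step~2A} (if $h(p)\leq p$): Let $t\in[0,p]$ solve $h(t)=t$. Choose $y\leq c\leq z$ with $W_1\cap[0,y]=E_1(t)$ and $W_2\cap[z,1]=E_2(t)$, and then $x\in[y,z]$ with
\[|(W_1\setminus W_3)\cap[y,x]|=|(W_2\setminus W_3)\cap[x,z]|.\]
Use the orders $132$, $312$, $321$, $231$ on $[0,y]$, $[y,x]$, $[x,z]$, $[z,1]$, respectively. \\

\noindent
\emph{Step~2B} (if $h(p)>p$): Let $x=c$. Take the smallest $y\in[x,1]$ and the largest $z\in[0,x]$ with
\begin{align*}
|(W_3\setminus W_2)\cap[y,1]|&\leq p+|(W_1\setminus W_2)\cap[x,y]|,\\
|(W_3\setminus W_1)\cap[0,z]|&\leq p+|(W_2\setminus W_1)\cap[z,x]|.
\end{align*}
Use the orders $132$, $123$, $213$, $231$ on $[0,z]$, $[z,x]$, $[x,y]$, $[y,1]$, respectively. \\

\noindent
\emph{Step~3:} Give each point to the first agent in its order who wants it, or to the last agent if nobody does.
\end{framed}

All required points exist by continuity. We say that a run has \emph{type A} or \emph{type B} according to the version of Step~2 that it uses. In both types, agent~1 precedes agent~2 exactly on $[0,x]$ and precedes agent~3 exactly on $[0,y]$.

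Let $q_{ij}$ be the length of the part of $A_i$ on which $i$ precedes $j$. Agent $i$ wants all of this part according to her report, since she is not last there. The equations in the mechanism give
\begin{equation}
\label{eq:q}
q_{12}=q_{21},\qquad q_{31}\leq q_{13},\qquad q_{32}\leq q_{23}.
\end{equation}
In type~A, we have $A_3=W_3\setminus(E_1(t)\cup E_2(t))$ and $|A_3|=q_{13}=q_{23}=t$. In type~B, we have $q_{12}=p$, and the two displayed inequalities of Step~2B are precisely $q_{31}\leq q_{13}$ and $q_{32}\leq q_{23}$. The first is an equality if $y>x$, and the second if $z<x$. It follows that
\begin{equation}
\label{eq:p}
v_3(A_3)\geq p\quad\text{in type B}.
\end{equation}
Indeed, if $y>x$, then $v_3(A_3)\geq q_{31}=q_{13}\geq p$; the case $z<x$ is similar; and if $y=z=x$, then $v_3(A_3)=h(p)>p$.

\begin{theorem}
\label{thm:three}
Mechanism~3 is a truthful, envy-free, and Pareto optimal cake cutting mechanism without free disposal for three agents with arbitrary piecewise uniform valuations. Every piece is a finite union of intervals.
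\end{theorem}

\begin{proof}
Primes again refer to the run with a misreport.

\medskip
\emph{Truthfulness for agent 3.} Her report does not affect $c$, $p$, $E_1$, or $E_2$. Suppose that the truthful run has type~A, so that her value is $t$. If the other run has type~A with $t'<t$, her whole piece has length $t'$. Otherwise agents 1 and~2 receive $E_1(t)$ and $E_2(t)$, which leaves her at most $h(t)=t$.

Suppose that the truthful run has type~B. A run of type~A gives her length at most $p$, which is no gain by~\eqref{eq:p}. If both runs have type~B, consider $[x,1]$. When truthful, she gets every point that she wants there outside $W_2\cup(W_1\cap[x,y])$, so she cannot gain there if $y'\geq y$. If $y'<y$, then $y>x$, and so $q_{31}'\leq q_{13}'\leq q_{13}=q_{31}$. Her piece in $[y',1]$ is then no longer than her truthful piece in $[y,1]$, all of which she wants, and her piece in $[x,y']$ is unchanged. Again there is no gain. The same reasoning applies to $[0,x]$.

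\medskip
\emph{Truthfulness for agents 1 and 2.} Reflecting the cake exchanges the roles of these agents, and our argument does not depend on the tie-breaking rule. So we consider agent~1, and put $\Delta=v_1(A_1')-v_1(A_1)$. Let
\[V=[0,1]\setminus\big((W_2\cap[x,1])\cup(W_3\cap[y,1])\big)\]
be the set of points that are not wanted by anyone ahead of her. Then $A_1\cap W_1=V\cap W_1$ and $A_1'\subseteq V'$. We have three bounds.
\begin{enumerate}
\item[(i)] If $x'\leq x$ and $y'\leq y$, then $\Delta\leq0$.
\item[(ii)] If $x'\geq x$ and $y'\leq\max(x',y)$, then $\Delta\leq q_{12}'-q_{12}$.
\item[(iii)] If $y'\geq y$ and $x'\leq\max(y',x)$, then $\Delta\leq q_{13}'-q_{13}$.
\end{enumerate}
In (i), we have $V'\subseteq V$. In (ii), we have $V'\cap[x',1]\subseteq V$, so her value from $[x',1]$ after lying is at most $v_1(A_1\cap[x,1])=v_1(A_1)-q_{12}$, while her piece in $[0,x']$ has length $q_{12}'$. The proof of (iii) is the same with $x$ and $y$ exchanged. We now distinguish three cases.

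\begin{itemize}
\item \emph{Case 1}: $y'>x'$ and $y'\geq y$. The untruthful run has type~B, and
\[q_{13}'=q_{31}'=|(W_3\setminus W_2)\cap[y',1]|\leq|(W_3\setminus W_2)\cap[y,1]|\leq q_{31}\leq q_{13}.\]
So $\Delta\leq0$ by (iii).

\item \emph{Case 2}: Case 1 does not apply, and the truthful run has type~B. Then $y'\leq\max(x',y)$ and $x\leq y$. If $x'\leq x$, use (i). Otherwise use (ii), together with $q_{12}'=q_{21}'\leq|W_2\cap[x',1]|\leq|W_2\cap[x,1]|=q_{12}$.

\item \emph{Case 3}: Case 1 does not apply, and the truthful run has type~A. If $y'>x'$, then $x'<y'<y\leq x$ and (i) applies. So let $y'\leq x'$. The untruthful run then has type~A, or it has type~B with $y'=x'$, in which case we set $t'=p'$. Either way, $q_{13}'=t'$ and $h'(t')\geq t'$, and
\begin{align}
q_{12}'=q_{21}'&=|W_3\cap E_2(t')|+|(W_2\setminus W_3)\cap[x',1]|,\label{eq:first}\\
|A_1'\cap W_3|&=|W_3|-h'(t')-|W_3\cap E_2(t')|.\label{eq:second}
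\end{align}
The same identities hold without primes, where $h(t)=t$. Put
\[\alpha=|W_3\cap E_2(t')|-|W_3\cap E_2(t)|,\qquad \beta=|(W_2\setminus W_3)\cap[x,x']|,\]
with $\beta=0$ if $x'\leq x$. By (ii) and~\eqref{eq:first},
\begin{equation}
\label{eq:ab}
\Delta\leq\alpha-\beta\quad\text{whenever }x'\geq x.
\end{equation}

Suppose that $t'<t$, so that $\alpha\leq0$. If $x'\geq x$, we are done by~\eqref{eq:ab}. If $x'<x$, then either (i) applies, or (iii) gives $\Delta\leq t'-t<0$.

Suppose that $t'\geq t$, so that $\alpha\geq0$. By~\eqref{eq:second}, $|A_1'\cap W_3|\leq|A_1\cap W_3|-\alpha$. Since $A_1\cap W_3\subseteq W_1$, lying costs her at least $\alpha$ inside $W_3$. Outside $W_3$, she gains at most $|(V'\setminus V)\setminus W_3|=\beta$. Hence $\Delta\leq\beta-\alpha$. If $x'\leq x$, this is at most $0$. If $x'>x$, adding it to~\eqref{eq:ab} gives $\Delta\leq0$.
\end{itemize}

\emph{Envy-freeness.} If a point of $A_j$ has $i$ ahead of $j$, then $i$ does not want it. So $v_i(A_j)\leq q_{ji}$, whereas $v_i(A_i)\geq q_{ij}$. By~\eqref{eq:q}, agents 1 and~2 envy nobody. For agent~3, it suffices by symmetry to show that $v_3(A_3)\geq q_{13}$. In type~A, both sides equal $t$. In type~B, either $y>x$ and $q_{13}=q_{31}\leq v_3(A_3)$, or $y=x$ and $q_{13}=p\leq v_3(A_3)$ by~\eqref{eq:p}.

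\medskip
\emph{Pareto optimality.} Step~3 gives every wanted point to an agent who wants it. Finally, all cuts are made at reported breakpoints or at $x$, $y$, and $z$, so there are finitely many.
\end{proof}

\section{Conclusion and Future Work}

We have shown that free disposal is not needed for truthful, envy-free, and Pareto optimal cake cutting with piecewise uniform valuations, however many agents there are. One case remains open: four or more agents, unrestricted real breakpoints, and finitely many intervals. Our transfer from the cube depends on enumerating the admissible breakpoints, and it is not clear that this can be avoided. The proof in \cite{BHS20} that anonymous truthful mechanisms do not exist relies on having uncountably many reports but only finitely many cuts, so arguments that are specific to this combination are available. On the other hand, Theorem~\ref{thm:main} and Corollary~\ref{cor:eps} show that an impossibility result here would have to vanish both on countable sets of breakpoints and under any additive slack in truthfulness.

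A second question concerns complexity. We have not bounded the number of cuts or the running time of Mechanism~2, and the enumeration in Lemma~\ref{lem:transfer} makes no attempt to be efficient. It would be interesting to know whether, on rational inputs, the number of cuts can be polynomial in the size of the input.

Finally, our methods do not settle chore division. The swap that turns a cake mechanism into a chore mechanism is special to two agents. For three or more, truthfulness is compatible with proportionality \cite{Francis22}, but its compatibility with envy-freeness is still unknown.

\end{document}
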